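\documentclass{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\B}{\mathbb B}
\newcommand{\G}{\mathbb G}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\O}{\mathcal O}
\newcommand{\mg}{\mathfrak g}
\newcommand{\wtOm}{\widetilde\Omega}
\newcommand{\et}{{\mathrm{\acute et}}}
\newcommand{\hotimes}{\mathbin{\widehat\otimes}}
\newcommand{\Higgs}{\mathrm{Higgs}}
\newcommand{\isomarrow}{\xrightarrow{\ \sim\ }}
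\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\HTlog}{HTlog}

\begin{document}
\title[The sheafified non-abelian Hodge correspondence]{A short proof of the sheafified $p$-adic non-abelian Hodge correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a rigid analytic group and $X$ a smoothoid space over a perfectoid extension of $\Q_p$. A theorem of Heuer identifies the isomorphism classes of $v$-topological $G$-bundles on $X$ with those of $G$-Higgs bundles, after \'etale sheafification. We give a short proof in the same generality. The comparison map is defined by pushing forward along the exponential. It is surjective by one approximation lemma for cocycles, and injective by the identity theorem for power series. The argument needs no roots of unity in the base field, and includes a proof that \'etale and $v$-topological $G$-bundles agree on perfectoid spaces.
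\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a perfectoid field over $\Q_p$. For an adic space $X$ over $K$, let $\nu\colon X_v\to X_\et$ be the projection from the $v$-site to the \'etale site. If $K$ is algebraically closed and $X$ is a smooth rigid space, then Scholze \cite[Proposition~3.23]{ScholzeSurvey} has constructed a canonical isomorphism
\begin{equation}\label{eq:HT}
R^1\nu_*\O=\Omega^1_X(-1),
\end{equation}
which is the local input for the Hodge--Tate spectral sequence. Heuer \cite{Heuer} has found a non-abelian counterpart, in which $\O=\G_a$ is replaced by any rigid group and $X$ may vary in a perfectoid family. It underlies his construction of the moduli stack of Higgs bundles and of the Hitchin morphism for $v$-bundles. The purpose of this article is to give a simpler proof of this result.

\subsection{The sheafified correspondence}
Following \cite{Heuer}, we call an adic space over $K$ \textbf{smoothoid} if it is locally smooth over a perfectoid space over $K$. For such $X$ we put $\wtOm^n:=R^n\nu_*\O$ and $\wtOm:=\wtOm^1$. We will see that $\wtOm$ is a vector bundle and that $\wtOm^n=\bigwedge^n\wtOm$ via the cup product.

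\begin{Definition}
Let $G$ be a rigid group over $K$ with Lie algebra $\mg$. A \textbf{Higgs field} is a section $\theta=\sum_iA_i\otimes\omega_i$ of $\mg\otimes_K\wtOm$ for which $\theta\wedge\theta:=\sum_{i<j}[A_i,A_j]\otimes\omega_i\wedge\omega_j$ vanishes. We write
\[\Higgs_G:=(\mg\otimes_K\wtOm)^{\wedge=0}/G\]
for the quotient on $X_\et$ of the sheaf of Higgs fields by the adjoint action. This is the sheaf of isomorphism classes of $G$-Higgs bundles.
\end{Definition}

\begin{Theorem}[{Heuer \cite[Theorems~1.5 and 4.1]{Heuer}}]\label{t:main}
Let $K$ be a perfectoid field over $\Q_p$, let $X$ be a smoothoid space over $K$, and let $G$ be a rigid group over $K$.
\begin{enumerate}
\item There is a canonical isomorphism of sheaves of pointed sets on $X_\et$
\[\HTlog\colon R^1\nu_*G\isomarrow\Higgs_G.\]
\item If $G$ is commutative, there are canonical isomorphisms $R^n\nu_*G\isomarrow\mg\otimes_K\wtOm^n$ for all $n\geq1$.
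\end{enumerate}
These isomorphisms are functorial in $X$, $G$ and $K$.
\end{Theorem}

For smooth rigid spaces, inserting \eqref{eq:HT} gives the formulation in \cite[Theorem~1.2]{Heuer}.

\subsection{Outline of the proof}
We construct the inverse $\Psi$ of $\HTlog$. A limit argument with quasi-compact open subsets shows that, \'etale-locally, the structure group of a $v$-bundle can be made as small as we like. It also gives $R^1\nu_*\O^+=\wtOm$. The proof then has three steps.

\emph{Definition of $\Psi$.} Locally, a Higgs field can be written as $\theta=\sum_{i=1}^rA_i\otimes\omega_i$ with small commuting $A_i$. Then $t\mapsto\exp(\sum t_iA_i)$ is a homomorphism $(\O^+)^r\to G$. We let $\Psi(\theta)$ be the image of $(\omega_1,\dots,\omega_r)$ under the induced map on $R^1\nu_*$.

\emph{Surjectivity.} Lemma~\ref{l:key} moves a small $G$-valued cocycle into any cosimplicial subalgebra that has nearly the same additive cohomology. We apply it twice: first to trivialise a given bundle on the toric tower $X_\infty\to X$, and then to turn its descent datum into a homomorphism from $\Delta=\Z_p(1)^d$ to $G$. The logarithm of this homomorphism is a Higgs field.

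\emph{Injectivity.} An isomorphism between two bundles of this form is an element $b\in G(X_\infty)$ whose orbit map under $\Delta$ is given by a power series. But $\Delta$ acts on each Fourier coefficient of $b$ through a finite quotient. So the power series is constant, and $b\in G(X)$.

\subsection{Relation to Heuer's proof}
The overall plan, to exponentiate Higgs fields and compare on a toric tower, is that of \cite{Heuer}, and goes back to Faltings \cite{Faltings} for $\mathrm{GL}_n$. The savings are as follows.

In \cite[\S\S4.2--4.5]{Heuer}, the map $\Psi$ is built from a Galois cover, a basis and a system of cocycles. It is then extended by descent and shown to be functorial and independent of each choice. Here Lemma~\ref{l:independence} suffices. Surjectivity in \cite[Proposition~5.5]{Heuer} rests on lifting homomorphisms through congruence quotients, using obstruction classes in $H^2$ and twisted cohomology sets. We instead modify a cocycle by coboundaries, so no obstructions arise. Injectivity in \cite[Proposition~5.9]{Heuer} takes a further approximation argument, whereas we need no estimates at all. Finally, fields without all $p$-power roots of unity are treated in \cite{Heuer} by separate computations, followed by Galois descent of a local Simpson correspondence. We avoid this by regarding $\Delta$ as a perfectoid group over $K$.

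The proof in \cite{Heuer} also relies on the main results of Heuer's article \cite{HeuerTorsors}: reduction of structure group, and triviality of small bundles on affinoid perfectoid spaces. We prove both in \S\ref{s:torsors}. For the first we follow the strategy of \cite{HeuerTorsors}, which is to show that the quotient of $G$ by an open subgroup is compatible with limits. The second is a special case of Lemma~\ref{l:key}. We do not reprove the other results of \cite{Heuer}, such as the local equivalence of categories \cite[Theorem~6.5]{Heuer}.

\subsection{Relation to other works}
Lemma~\ref{l:key} is a version for arbitrary group laws of the decompletion argument for matrices due to Kedlaya--Liu \cite[\S5]{KL} and Diao--Lan--Liu--Zhu \cite[Appendix~A]{DLLZ}. Wang \cite[\S3]{Wang} has used that argument for the Simpson correspondence for vector bundles. The principle that analytic vectors in such towers live at finite level comes from Sen theory \cite{Sen,BC}; for its geometric form see Pan \cite{Pan} and Rodr\'iguez Camargo \cite{RC}.

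Our definition of $\Psi$ is in the spirit of the abelianisation of Heuer--Xu \cite{HX}, who twist $G$-bundles by torsors under a commutative group. Their work builds on \cite{Heuer}. It is also close to the description of $v$-vector bundles by the Simpson gerbe of Bhatt--Zhang (see \cite[\S4]{Bhatt}), and by the analytic Hodge--Tate stack of Ansch\"utz--Le~Bras--Rodr\'iguez Camargo--Scholze \cite{ALRS}. These give equivalences of categories for vector bundles and perfect complexes. For arbitrary rigid groups, the only earlier proof of Theorem~\ref{t:main} that we know is Heuer's.

\section*{Setup, conventions and notation}

We fix a ring of integral elements $K^+\subseteq K$ and work over $\Spa(K,K^+)$. We write $\B^d$ for the closed unit ball and $\T^d$ for the torus $|T_1|=\dots=|T_d|=1$ inside it. A map of affinoids is \textbf{standard-\'etale} if it is a composition of rational open immersions and finite \'etale maps. A \textbf{toric space} is an affinoid $X$ together with a standard-\'etale chart $X\to S\times\T^d$, where $S$ is affinoid perfectoid. As $\B^d$ is covered by translates of $\T^d$, toric spaces form a basis of the \'etale site of any smoothoid space.

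We regard adic spaces as diamonds, which changes neither their topological spaces nor their \'etale sites \cite[Lemma~15.6]{ScholzeDiamonds}. Besides the general language of spatial diamonds from \cite[\S\S10--12]{ScholzeDiamonds}, we use the following facts.

\begin{itemize}
\item[(F1)] Affinoid perfectoid spaces are stable under standard-\'etale maps and fibre products. For perfectoid $K$-algebras $P$ and $P'$, the spectral norm on $P\hotimes_KP'$ is the tensor product of the spectral norms \cite[Theorems~6.3 and 7.9, Proposition~6.18 and its proof]{ScholzePerfectoid}.
\item[(F2)] $\O$ and $\O^+$ are $v$-sheaves on perfectoid spaces. If $Y$ is affinoid perfectoid and $q>0$, then $H^q_v(Y,\O^+)$ is almost zero and $H^q_v(Y,\O)=0$ \cite[Theorem~8.7, Proposition~8.8]{ScholzeDiamonds}.
\item[(F3)] A cofiltered limit $Y=\varprojlim Y_i$ of spatial diamonds is spatial, we have $|Y|=\varprojlim|Y_i|$, and the qcqs \'etale site of $Y$ is the $2$-colimit of those of the $Y_i$ \cite[Lemma~11.22, Proposition~11.23]{ScholzeDiamonds}. In particular, quasi-compact opens of $Y$ come from some $Y_i$. If $Y\to Y_i$ factors through an open subspace, then so does $Y_j\to Y_i$ for $j\gg i$.
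\item[(F4)] Let $E$ be a $K$-Banach space of countable type, i.e.\ with a dense subspace of countable dimension. Then every closed subspace of $E$ is the image of a projector of norm $\leq|p|^{-1}$ \cite[Theorem~3.16]{vanRooij}.
\end{itemize}

Torsors are right torsors. For a $v$-cover $Y\to X$, the $G$-torsors on $X_v$ that are trivial on $Y$ are classified by cocycles: these are the $c\in G(Y\times_XY)$ with $d^1c=d^2c\cdot d^0c$, where $c$ is cohomologous to $(d^1b)^{-1}\cdot c\cdot d^0b$ for $b\in G(Y)$. Here the $d^j$ are the coface maps. In the additive case we put $\partial=\sum_j(-1)^jd^j$.

\section{Cohomology of toric towers}\label{s:toric}

In this section we treat $G=\G_a$. This is a variant of the standard computation \cite[Lemma~5.5]{ScholzeHodge}, arranged to work over any perfectoid $K$. Let $X=\Spa(R,R^+)$ be a toric space.

\subsection{The Fourier decomposition}
Let $X_n=\Spa(R_n,R_n^+)\to X$ be obtained by adjoining $p^n$-th roots of $T_1,\dots,T_d$. By (F1), the limit $X_\infty=\Spa(R_\infty,R_\infty^+)$ is affinoid perfectoid. It is a torsor over $X$ under
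\[\Delta:=\textstyle\varprojlim_n\mu_{p^n}^d,\]
and over $X_n$ under $\Delta_n:=\ker(\Delta\to\mu_{p^n}^d)\cong\Delta$. The group $\Delta$ need not be constant. As a limit of finite \'etale groups over $K$, it is affinoid perfectoid, and $\O(\Delta)$ is of countable type. Over the perfectoid field $L:=K(\mu_{p^\infty})^\wedge$ it becomes the profinite group $\Z_p^d$.

Let $I:=(\Z[\tfrac1p]\cap[0,1))^d$. There is an isomorphism of Banach $R$-modules
\begin{equation}\label{eq:Fourier}
R_\infty=\widehat{\bigoplus}_{a\in I}R\,T^a.
\end{equation}
This is clear for $X=S\times\T^d$. It passes to any rational or finite \'etale $\Spa(R',R'^+)\to X$, because then $R'_\infty=R'\hotimes_RR_\infty$. The group $\Delta$ acts on $T^a$ by a character $\chi_a$ of finite order, and $R_n$ is the sum of those $RT^a$ for which $\chi_a$ is trivial on $\Delta_n$.

The \v Cech nerve of $X_\infty\to X$ consists of the affinoid perfectoid spaces $X_\infty\times\Delta^q$. So by (F2), $H^\bullet_v(X,\O)$ is computed by the cosimplicial algebra of group cochains
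\[C^\bullet(X):=R_\infty\hotimes_K\O(\Delta^\bullet).\]
It contains the closed cosimplicial subalgebra $D^\bullet(X):=R\hotimes_K\O(\Delta^\bullet)$.

\begin{Remark}\label{r:going-up}
The space $X_n$ is toric with coordinates $T_i^{1/p^n}$. Its tower is again $X_\infty$, on which $\gamma\in\Delta$ now acts as $\gamma^{p^n}$ did before. We refer to replacing $X$ by its \'etale cover $X_n$ as \textbf{going up the tower}. This replaces a cocycle $c(x,\gamma)$ on $X_\infty\times\Delta$ by $c(x,\gamma^{p^n})$. In all other cases, a standard-\'etale $X'\to X$ is given the composite chart.
\end{Remark}

\begin{Lemma}\label{l:homotopy}
There is $e\in\N$ with the following property. For every $n$, there are $K$-linear maps $h\colon C^q(X_n)\to C^{q-1}(X_n)$ vanishing on $D^q(X_n)$ such that $\partial h+h\partial\equiv\id$ modulo $D^\bullet(X_n)$, and such that $p^eh$ preserves sections of $\O^+$.
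\end{Lemma}
\begin{proof}
We write $C^q(X_n)=R_\infty\hotimes\O(\Delta_n^q)$ and use spectral norms. By \eqref{eq:Fourier}, the projectors $\pr_a$ of $R_\infty$ onto $RT^a$ have norm bounded by some $M$ independent of $a$. By (F1), they extend to projectors of norm $\leq M$ on the complex $C^\bullet(X_n)$.

For a $q$-cochain $f$, consider the following function of $\gamma_1,\dots,\gamma_{q-1}$ and an extra variable $\gamma\in\Delta_n$:
\[h_\gamma f:=\sum_{j=0}^{q-1}(-1)^jf(\gamma_1,\dots,\gamma_j,\gamma,\gamma_{j+1},\dots,\gamma_{q-1}).\]
This is the usual homotopy for the action of a central element: it satisfies $\partial h_\gamma+h_\gamma\partial=\gamma-1$. On the image of $\pr_a$, the right hand side is multiplication by $\chi_a(\gamma)-1$.

Suppose that $\chi_a$ is non-trivial on $\Delta_n$. Then $\chi_a-1\in\O(\Delta_n)$ has norm $\geq|\zeta_p-1|\geq|p|$. By (F4), there is a linear form $\lambda_a\colon\O(\Delta_n)\to K$ of norm $\leq|p|^{-2}$ with $\lambda_a(\chi_a-1)=1$. Applying $\lambda_a$ in the variable $\gamma$ turns $h_\gamma$ into a contracting homotopy $h_a$ of the image of $\pr_a$, of norm $\leq|p|^{-2}$. Let $h:=\sum_ah_a\circ\pr_a$, summed over these $a$. The sum converges pointwise and has norm $\leq M|p|^{-2}$. Functions of norm $<1$ lie in $\O^+$, so any $e$ with $M|p|^{e-2}<1$ will do.
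\end{proof}

\subsection{Differentials}

\begin{Proposition}\label{p:additive}
There is a non-zero homomorphism $\tau\colon\varprojlim\mu_{p^n}\to\O^+$ over $K$. Define $\rho=(\rho_1,\dots,\rho_d)\colon\Delta\to(\O^+)^d$ by applying $\tau$ to each coordinate. Then
\[H^\bullet_v(X,\O)=H^\bullet(D^\bullet(X))\]
is the exterior algebra over $R$ on the classes $\delta_1,\dots,\delta_d$ of the cocycles $\rho_1,\dots,\rho_d$. Every $1$-cocycle in $D^\bullet(X)$ is an $R$-linear combination of the $\rho_i$.
\end{Proposition}
\begin{proof}
The displayed equality follows from Lemma~\ref{l:homotopy}. Put $E^\bullet:=\O(\Delta^\bullet)$. By (F1), $L\hotimes E^\bullet$ is the complex of continuous cochains of $\Z_p^d$ with trivial coefficients $L$. Its cohomology is the exterior algebra on $\Hom_{\mathrm{cts}}(\Z_p^d,L)=L^d$. As this is finite dimensional, the differentials have closed image. By (F4), $K$ is a direct summand of $L$, so the differentials of $E^\bullet$ have closed image too. By (F4) again, $E^\bullet$ is then the direct sum of its cohomology and a continuously contractible complex. Hence
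\[H^\bullet(P\hotimes E^\bullet)=P\hotimes H^\bullet(E^\bullet)\]
for every Banach $K$-algebra $P$. For $P=L$, this shows that $H^\bullet(E^\bullet)$ is the exterior algebra on the $d$-dimensional space $H^1(E^\bullet)=\Hom(\Delta,\G_a)$. The case $d=1$ gives $\tau$ after rescaling, and the $\rho_i$ are a basis because they are one over $L$. Now take $P=R$. The last sentence follows since $\partial$ vanishes on $D^0(X)$.
\end{proof}

This applies to every standard-\'etale $X'\to X$. So $\wtOm$ is free on $\delta_1,\dots,\delta_d$ and $\wtOm^n=\bigwedge^n\wtOm$. A section $\sum A_i\otimes\delta_i$ of $\mg\otimes\wtOm$ is therefore a Higgs field if and only if its \textbf{coefficients} $A_i$ commute. By Remark~\ref{r:going-up}, going up the tower to $X_n$ multiplies the coefficients by $p^n$.

In degree $0$ we get $\nu_*\O=\O$. Since membership in $\O^+$ is tested on points, also $\nu_*\O^+=\O^+$. Hence maps from a smoothoid space to a rigid space are the same for adic spaces and for diamonds.

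\section{Torsors under rigid groups}\label{s:torsors}

\subsection{The exponential}
Let $G$ be a rigid group over $K$. It is smooth \cite[Proposition~1]{Fargues}, say of dimension $m$. We recall the classical $p$-adic Lie theory that we need; see \cite[Part~II, Chapter~V]{Serre}, and \cite[\S3]{HeuerTorsors} for its formulation for rigid groups.

A basis of $\mg$ defines a ball $\mg^+=(\O^+)^m\subseteq\mg\otimes\O$. After multiplying the basis by a large power of $p$, we have $[\mg^+,\mg^+]\subseteq p^2\mg^+$, the Campbell--Hausdorff series
\[x*y=x+y+Q(x,y),\qquad Q(x,y)=\tfrac12[x,y]+\cdots\]
lies in $K^+\langle x,y\rangle^m$, and $\exp$ is an isomorphism from $(\mg^+,*)$ onto an open subgroup of $G$. We identify $(p^k\mg^+,*)$ with its image $G_k\subseteq G$. The germ of $\exp$ at $0$ is canonical and commutes with homomorphisms and base change. If $X$ is quasi-compact and $g\in G(X)$, then $g\exp(x)g^{-1}=\exp(\Ad(g)x)$ on $p^k\mg^+$ for $k\gg0$.

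For sections $x,y$ of $\mg^+$ we have
\begin{equation}\label{eq:commute}
x*y=y*x\iff[x,y]=0,\qquad\text{and in this case }x*y=x+y.
\end{equation}
Indeed, $x*y*(-x)=\exp(\ad x)(y)$, and $\exp(\ad x)-1$ is the product of $\ad x$ with an operator that is $\equiv1\bmod p$.

\subsection{Reduction of structure group}
The results of this subsection are due to Heuer \cite{HeuerTorsors}. The idea of approximating $v$-covers by open subsets of balls is Scholze's \cite[proof of Proposition~14.7]{ScholzeDiamonds}.

\begin{Lemma}\label{l:sections}
Let $Z$ be a smooth rigid space, let $X$ be smoothoid, and let $W\subseteq X\times Z$ be open. Then any point $x$ in the image of $W\to X$ has an \'etale neighbourhood $X'\to X$ that lifts to $W$. Consequently, $Y\times Z\to Y$ is open for every spatial diamond $Y$.
\end{Lemma}
\begin{proof}
Locally $Z$ is \'etale over a ball, and \'etale maps are open, so we may assume $Z=\B^r$. Shrinking further, we may assume that $X$ is affinoid and that $W$ is a rational subset, given by finitely many conditions
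\[|t_l|\leq1,\qquad|f_j(t)|\leq|g(t)|\neq0\]
with polynomials $f_j,g\in\O(X)[t_1,\dots,t_r]$. A point of $W$ over $x$ solves these in a valued extension of the residue field $k(x)$ of $\O_{X,x}$. By Robinson's model completeness theorem \cite{Robinson}, such a system over a non-trivially valued algebraically closed field is solvable in that field as soon as it is solvable in a valued extension. So there is a solution in a finite valued extension of $k(x)$. This extension is the residue field of a point $x'$ over $x$ of some \'etale $X'\to X$. Lift the solution to functions near $x'$. The conditions are open, so they hold after shrinking $X'$.

This gives the last sentence for perfectoid $Y$. The general case follows because $v$-covers induce quotient maps of topological spaces.
\end{proof}

\begin{Lemma}\label{l:balls}
Let $X=\Spa(R,R^+)$ be toric and let $Y=\Spa(P,P^+)\to X$ be an affinoid perfectoid $v$-cover. Then $Y$ is a cofiltered limit of affinoid smoothoid spaces $Y_i\to X$, each of which has sections \'etale-locally on $X$.
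\end{Lemma}
\begin{proof}
Let $i=(J,\Phi)$ run through the pairs of a finite subset $J\subseteq P^+$ and a finite set $\Phi\subseteq R[t_j:j\in J]$ of polynomial relations between the elements of $J$. Let $Y_i\subseteq X\times\B^J$ be the rational subset where $|f|\leq1$ for all $f\in\Phi$. If $f$ is a relation, so is $p^{-n}f$. Hence a map over $X$ from an affinoid perfectoid $Y'$ to $\varprojlim Y_i$ is an $R$-algebra map $P\to\O(Y')$ sending $P^+$ into $\O^+(Y')$. This means that $Y=\varprojlim Y_i$. Each $Y_i\to X$ is surjective since $Y\to X$ is, so Lemma~\ref{l:sections} applies.
\end{proof}

\begin{Lemma}\label{l:limits}
Let $X$ be toric, let $V$ be a $G$-torsor on $X_v$, and let $F:=V/G_k$ be the quotient $v$-sheaf. Then $F(Y)=\varinjlim F(Y_i)$ for any cofiltered limit $Y=\varprojlim Y_i$ of spatial diamonds over $X$.
\end{Lemma}
\begin{proof}
Let $X'\to X$ be an affinoid perfectoid $v$-cover trivialising $V$. Then $F(Y)$ is the equaliser of $F(Y\times_XX')\rightrightarrows F(Y\times_XX'\times_XX')$. Filtered colimits commute with equalisers, so we are reduced to $V=G$.

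A section of $G/G_k$ over $Y$ is a subsheaf $W\subseteq Y\times G$ that is $v$-locally on $Y$ a coset $gG_k$. Such a $W$ is open and quasi-compact, as this can be checked on a $v$-cover. Conversely, a quasi-compact open $W\subseteq Y\times G$ is $v$-locally a coset if and only if
\begin{enumerate}
\item[(a)] the multiplication $W\times G_k\to Y\times G$ factors through $W$,
\item[(b)] the map $W\times_YW\to G$, $(w,w')\mapsto w^{-1}w'$, factors through $G_k$,
\item[(c)] $|W|\to|Y|$ is surjective.
\end{enumerate}
All these spaces are finite unions of spatial opens, to which (F3) applies. So $W$ is the pullback of a quasi-compact open $W_i\subseteq Y_i\times G$, and any two choices agree after increasing $i$. Each of (a), (b), (c) says that a map from a limit factors through an open subspace at level $i$. For (c), this subspace is the image of $W_i$ in $Y_i$, which is open by Lemma~\ref{l:sections}. By (F3), the three conditions hold for $W_i$ after increasing $i$.
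\end{proof}

\begin{Proposition}\label{p:reduction}
Let $X$ be smoothoid and let $k\in\N$.
\begin{enumerate}
\item Every $G$-torsor $V$ on $X_v$ has a reduction of structure group to $G_k$ \'etale-locally on $X$.
\item If $G$ is commutative, then $R^n\nu_*G_k\to R^n\nu_*G$ is an isomorphism for all $n\geq1$.
\end{enumerate}
\end{Proposition}
\begin{proof}
We may assume that $X$ is toric.

(1) Let $Y=\varprojlim Y_i\to X$ be a cover as in Lemma~\ref{l:balls} that trivialises $V$. Then $V/G_k$ has a section over $Y$. By Lemma~\ref{l:limits} it has one over some $Y_i$, hence over an \'etale cover of $X$.

(2) Let $F:=G/G_k$. A section of $F$ over $X$ is an open subset of $X\times G$ that surjects onto $X$, so $\nu_*G\to\nu_*F$ is surjective by Lemma~\ref{l:sections}. It remains to see that $R^n\nu_*F=0$ for $n\geq1$. We prove this by induction on $n$, for all smoothoid spaces at once. Thus for $q<n$, the presheaf $\mathcal H^q:=H^q_v(-,F)$ agrees with $H^q_\et(-,F)$ on smoothoid spaces. The latter turns cofiltered limits of spatial diamonds into colimits, by Lemma~\ref{l:limits}, (F3) and the continuity of cohomology of coherent topoi \cite[VI.8.7.7]{SGA4}.

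Let $\alpha\in H^n_v(X,F)$, and choose a cover $Y=\varprojlim Y_i\to X$ as in Lemma~\ref{l:balls} that kills $\alpha$. We can arrange that it factors through $X_\infty$. Then the fibre powers of $Y$ over $X$ are affinoid perfectoid, and those of $Y_i$ are affinoid smoothoid. For standard-\'etale $X'\to X$, consider the spectral sequence
\[E_2^{r,q}=\check H^r(Y_{X'}/X',\mathcal H^q)\Rightarrow H_v^{r+q}(X',F).\]
For $q<n$ we have $E_2^{r,q}=\varinjlim_i\check H^r(Y_{i,X'}/X',\mathcal H^q)$. For $r>0$, the $i$-th term is zero as soon as $Y_i\to X$ has a section over $X'$. So after sheafifying in $X'$, all terms with $r>0$ and $q<n$ vanish. Hence $R^n\nu_*F$ injects into the sheafification of $E_2^{0,n}$, where the image of $\alpha$ is zero.
\end{proof}

\subsection{Small cocycles}
For a $p$-adically complete $K^+$-algebra $B$, we write $G_k(B)$ for the group $(p^kB^m,*)$. The following lemma contains the only successive approximation in this article.

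\begin{Lemma}\label{l:key}
Let $B^\bullet$ be a cosimplicial $p$-adically complete $K^+$-algebra, and let $B'^\bullet\subseteq B^\bullet$ be a closed cosimplicial subalgebra such that $N^\bullet:=B^\bullet/B'^\bullet$ is $p$-torsionfree. Suppose that for some $e\in\N$,
\[p^e\cdot H^1(N^\bullet/p^{e+1})=0.\]
Then every cocycle $c\in G_{2e+1}(B^1)$ is cohomologous, via $G_0(B^0)$, to a cocycle in $G_0(B'^1)$.
\end{Lemma}
\begin{proof}
We compute with $m$-tuples componentwise, and put $s:=e+1$. The series $Q$ has only terms of degree $\geq2$, and $Q(x,0)=Q(0,y)=0$. In particular, for $x,y,x',y'\equiv0\bmod p^s$ and any $l$,
\begin{equation}\label{eq:estimate}
(x,y)\equiv(x',y')\bmod p^l\quad\Longrightarrow\quad Q(x,y)\equiv Q(x',y')\bmod p^{l+s}.
\end{equation}
Suppose that $c\in G_s(B^1)$ is a cocycle of the form $c=a+p^kz$, with $a$ in $B'^1$ and $z$ in $B^1$, for some $k\geq2e+1$. The given cocycle has this form with $a=0$ and $k=2e+1$. We show how to increase $k$.

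Note that $a\equiv0\bmod p^s$. The cocycle condition and \eqref{eq:estimate} give
\[\partial a+p^k\partial z=\partial c=-Q(d^2c,d^0c)\equiv-Q(d^2a,d^0a)\bmod p^{k+s}.\]
Both $\partial a$ and $Q(d^2a,d^0a)$ lie in $B'^2$. Since $N^2$ is $p$-torsionfree, it follows that $z$ is a cocycle in $N^\bullet/p^s$. By assumption, there is $y$ in $B^0$ such that $p^ez+\partial y$ lies in $B'^1+p^sB^1$. Put $b_k:=p^{k-e}y$, which is in $G_s(B^0)$ because $k-e\geq s$. By \eqref{eq:estimate} with $l=k-e$, the cocycle $c':=(-d^1b_k)*c*(d^0b_k)\in G_s(B^1)$ satisfies
\[c'\equiv c+\partial b_k=a+p^{k-e}(p^ez+\partial y)\bmod p^{k+1}.\]
So $c'$ lies in $B'^1+p^{k+1}B^1$, and we can iterate. Since $b_k\to0$, the product $b:=b_{2e+1}*b_{2e+2}*\cdots$ converges. As $B'^1$ is closed, $b$ carries the given cocycle into $G_0(B'^1)$.
\end{proof}

\begin{Corollary}[{cf.\ \cite{HeuerTorsors}}]\label{c:perfectoid}
Let $X$ be affinoid perfectoid. Then any $G$-torsor on $X_v$ with a reduction of structure group to $G_3$ is trivial.
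\end{Corollary}
\begin{proof}
Trivialise the reduction on an affinoid perfectoid $v$-cover $Y\to X$. Let $B^\bullet$ be the \v Cech complex of $\O^+$ for this cover, and let $B'^\bullet$ be constant with value $\O^+(X)$. Since $Y\to X$ is surjective, $N^\bullet$ is $p$-torsionfree, and so the complete subalgebra $B'^\bullet$ is closed. By (F2), $N^\bullet$ is almost acyclic, hence so is $N^\bullet/p^2$. Thus Lemma~\ref{l:key} applies with $e=1$. A cocycle $c\in G_0(B'^1)$ satisfies $c=c*c$, so it is trivial.
\end{proof}

\section{From Higgs fields to $v$-topological $G$-bundles}

Let $X$ be a smoothoid space. In this section we construct the maps in Theorem~\ref{t:main}. By Proposition~\ref{p:reduction}(2) for $\O^+\subseteq\G_a$, we have $\O^+$-linear identifications
\begin{equation}\label{eq:O+}
R^n\nu_*\O^+=\wtOm^n\qquad\text{for }n\geq1.
\end{equation}

\subsection{The commutative case}
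\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
If $G$ is commutative, then $*$ is the addition of $\mg^+$. By \eqref{eq:O+} and Proposition~\ref{p:reduction}(2), we get an isomorphism
\[\mg\otimes_K\wtOm^n=R^n\nu_*\mg^+\xrightarrow{\ \exp\ }R^n\nu_*G.\]
It does not change when we shrink $\mg^+$. So it depends only on the germ of $\exp$, and is therefore canonical and functorial in $X$, $G$ and $K$.
\end{proof}

\subsection{The morphism $\Psi$ for general $G$}
Let $A=(A_1,\dots,A_r)$ be a tuple of commuting elements of $\mg^+(X)$. By \eqref{eq:commute}, it defines a homomorphism of sheaves on $X_v$
\[\exp_A\colon(\O^+)^r\to G,\qquad t\mapsto\exp\big(\textstyle\sum_it_iA_i\big).\]
By \eqref{eq:O+}, applying $R^1\nu_*$ gives a map $\exp_{A*}\colon\wtOm^{\oplus r}\to R^1\nu_*G$.

\begin{Definition}
A \textbf{presentation} of a Higgs field $\theta$ on $X$ is an expression $\theta=\sum_{i=1}^rA_i\otimes\omega_i$ with commuting $A_i\in\mg^+(X)$ and arbitrary $\omega_i\in\wtOm(X)$. Given a presentation, we set
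\[\Psi(\theta):=\exp_{A*}(\omega_1,\dots,\omega_r)\in R^1\nu_*G(X).\]
\end{Definition}

Presentations exist locally: expand $\theta=\sum A_i\otimes\omega_i$ in a basis, and replace $(A_i,\omega_i)$ by $(p^kA_i,p^{-k}\omega_i)$ for $k\gg0$. The same rescaling makes the $A_i$ as small as we wish.

\begin{Lemma}\label{l:independence}
$\Psi(\theta)$ does not depend on the presentation.
\end{Lemma}
\begin{proof}
The question is local, so let $X$ be toric. Given two presentations, choose a basis $\eta_1,\dots,\eta_d$ of $\wtOm$ whose $\O^+(X)$-span contains the forms occurring in either. For instance, take $\eta_j=p^{-k}\delta_j$ with $k\gg0$. For each of the two presentations, write $\omega_i=\sum_jM_{ij}\eta_j$ and view $M$ as a homomorphism $(\O^+)^d\to(\O^+)^r$. Then $\omega=M_*\eta$ and $\exp_A\circ M=\exp_{A'}$, where $A'_j=\sum_iM_{ij}A_i$. Hence $\exp_{A*}(\omega)=\exp_{A'*}(\eta)$. But $\theta=\sum_jA'_j\otimes\eta_j$, so $A'$ is the same for both presentations.
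\end{proof}

\begin{Proposition}\label{p:Psi}
This construction defines a canonical morphism of sheaves of pointed sets $\Psi\colon\Higgs_G\to R^1\nu_*G$, which is functorial in $X$, $G$ and $K$.
\end{Proposition}
\begin{proof}
By Lemma~\ref{l:independence}, the local definitions glue, and $\Psi(0)$ is trivial. We may compute $\Psi$ with arbitrarily small $A_i$, so it does not depend on the choice of $\mg^+$. Let $g\in G(X)$. Locally and for small $A$, the homomorphisms $\exp_A$ and $\exp_{\Ad(g)A}$ are conjugate by $g$, so they induce the same map on $R^1\nu_*$. Thus $\Psi$ factors through $\Higgs_G$.

The pullback of a presentation along a morphism of smoothoid spaces, possibly over an extension of $K$, is again a presentation. This gives functoriality in $X$ and $K$. For a homomorphism $\varphi\colon G\to G'$ and small $A$, we have $\varphi\circ\exp_A=\exp_{d\varphi(A)}$. This gives functoriality in $G$.
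\end{proof}

\begin{Example}\label{ex:toric}
Let $X$ be toric and let $\theta=\sum A_i\otimes\delta_i$ be a Higgs field with coefficients in $\mg^+(X)$. Since $\delta_i$ is the class of the $\O^+$-valued cocycle $\rho_i$, the section $\Psi(\theta)$ is represented by the cocycle $\exp_A(\rho(\gamma))$ on $X_\infty\times\Delta$.
\end{Example}

The same description holds for any other $\O^+$-valued cocycles representing a basis of $\wtOm$. So $\Psi$ is the map constructed in \cite[\S4]{Heuer}.

\section{From $v$-topological $G$-bundles to Higgs fields}

It remains to show that $\Psi$ is an isomorphism of \'etale sheaves. For this we may assume that $X$ is toric. At any point we may pass to a standard-\'etale cover or go up the tower.

\subsection{Surjectivity of $\Psi$}

\begin{Proposition}\label{p:surjective}
The class of any $G$-torsor $V$ on $X_v$ lies \'etale-locally in the image of $\Psi$.
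\end{Proposition}
\begin{proof}
By Proposition~\ref{p:reduction}(1), we may assume that $V$ has a reduction of structure group to $G_3$. By Corollary~\ref{c:perfectoid}, it is then trivial on $X_\infty$, so it is given by a cocycle $c\colon X_\infty\times\Delta\to G$. Now choose $e$ as in Lemma~\ref{l:homotopy} for this $X$. The cocycle $c$ is trivial on $X_\infty\times\{1\}=\varprojlim_nX_\infty\times\Delta_n$. By (F3), it therefore maps some $X_\infty\times\Delta_n$ into $G_{2e+1}$. Going up the tower, which does not change $e$, we may assume that $c$ takes values in $G_{2e+1}$.

Let $B^\bullet:=\O^+(X_\infty\times\Delta^\bullet)$ and $B'^\bullet:=B^\bullet\cap D^\bullet(X)$. Then $N^\bullet=B^\bullet/B'^\bullet$ embeds into $C^\bullet(X)/D^\bullet(X)$, so it is $p$-torsionfree. By Lemma~\ref{l:homotopy}, multiplication by $p^e$ on $N^\bullet$ is null-homotopic via $p^eh$, so it kills $H^1(N^\bullet/p^{e+1})$. By Lemma~\ref{l:key}, we can thus replace $c$ by a cocycle $\exp(u)$, where $u$ has components in $B'^1$.

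Since $\Delta$ acts trivially on $R$, the cocycle condition now reads
\[u(\gamma\gamma')=u(\gamma)*u(\gamma').\]
The left hand side is symmetric in $\gamma$ and $\gamma'$. By \eqref{eq:commute}, we get $[u(\gamma),u(\gamma')]=0$ and $u(\gamma\gamma')=u(\gamma)+u(\gamma')$. By Proposition~\ref{p:additive}, the second identity implies $u=\sum_i\rho_iA_i$ with $A_i\in\mg\otimes R$. Evaluating the first at the standard generators of $\Delta(L)=\Z_p^d$ shows that the $A_i$ commute. Going further up the tower, we may assume that $A_i\in\mg^+(X)$. Then the class of $V$ is $\Psi(\sum A_i\otimes\delta_i)$ by Example~\ref{ex:toric}.
\end{proof}

\subsection{Injectivity of $\Psi$}

\begin{Proposition}\label{p:injective}
Any two Higgs fields $\theta,\theta'$ on $X$ with $\Psi(\theta)=\Psi(\theta')$ are \'etale-locally conjugate under $G$.
\end{Proposition}
\begin{proof}
Going up the tower, we may assume that the coefficients $A_i$ of $\theta$ and $A'_i$ of $\theta'$ lie in $\mg^+(X)$. By Example~\ref{ex:toric}, the cocycles $\exp_A\circ\rho$ and $\exp_{A'}\circ\rho$ become cohomologous after passing to an \'etale cover. This means that there is $b\in G(X_\infty)$ for which the morphism
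\[\beta\colon X_\infty\times\B^d\to G,\qquad\beta(x,t):=\exp_A(t)^{-1}\cdot b(x)\cdot\exp_{A'}(t)\]
satisfies
\begin{equation}\label{eq:orbit}
\beta(x,\rho(\gamma))=b(\gamma x)=\beta(\gamma x,0)\qquad\text{on }X_\infty\times\Delta.
\end{equation}

We first arrange that $\beta$ factors through an affinoid open $Z\subseteq G$. By (F3), every open cover of $X_\infty$ is refined by the pullback of a rational cover of some $X_n$. Passing to this cover, we may assume that $b$ factors through some $Z$. Applying (F3) to $X_\infty\times\{0\}=\varprojlim_nX_\infty\times p^n\B^d$, we see that $\beta$ maps some $X_\infty\times p^n\B^d$ into $Z$. Going up the tower replaces $\beta(x,t)$ by $\beta(x,p^nt)$, so we may assume that $n=0$.

Let $f\in\O(Z)$. Using \eqref{eq:Fourier}, we expand
\[\beta^*f=\sum_{a\in I}P_a(t)\,T^a,\qquad P_a\in R\langle t_1,\dots,t_d\rangle.\]
Then \eqref{eq:orbit} says that $P_a(\rho(\gamma))=\chi_a(\gamma)P_a(0)$. For a given $a$, choose $n$ such that $\chi_a$ is trivial on $\Delta_n$. Over $R\hotimes L$, the power series $P_a-P_a(0)$ then vanishes on $\rho(\Delta_n(L))=\tau(p^n\Z_p)^d$. The subset $\tau(p^n\Z_p)\subseteq L$ accumulates at $0$, so $P_a$ is constant by the identity theorem, applied one variable at a time.

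As this holds for all $a$ and $f$, we have $\beta(x,t)=b(x)$. By \eqref{eq:orbit}, $b$ is therefore $\Delta$-invariant, so $b\in G(X)$. By the definition of $\beta$, we also have $\exp_A(t)=b\exp_{A'}(t)b^{-1}$. Taking logarithms for small $t$ gives $A_i=\Ad(b)A'_i$ for all $i$, that is, $\theta=\Ad(b)\theta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
By Propositions~\ref{p:surjective} and \ref{p:injective}, the morphism $\Psi$ is an isomorphism. It is canonical and functorial by Proposition~\ref{p:Psi}. We set $\HTlog:=\Psi^{-1}$.
\end{proof}

\end{document}
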